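\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Er}{\mathcal{E}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\vt}{\vartheta}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Homogenization of SPDEs by approximate eigenfunctions]
{A short proof of homogenization for stochastic partial differential
equations with dynamical boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A stochastic heat equation on a periodically perforated domain is
studied, with a noisy dynamical boundary condition on the holes. Wang
and Duan found that, as the holes shrink, the boundary noise turns
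into a noise spread over the whole domain.

A short, self-contained proof of their homogenization theorem is
given. It combines a smoothing inequality, explicit approximate
eigenfunctions and the It\^o isometry. Neither tightness nor two-scale
convergence is used, and the convergence is obtained in mean square on
the original probability space. The printed statement of the theorem
needs corrections to the limit equation and to the topology. These are
made and shown to be necessary.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Heat conduction in a porous solid is affected by fluctuations both in
the bulk and on the surfaces of the pores. When these surfaces can
store heat, the boundary condition on them contains a time derivative
and is called \emph{dynamical}. The pores are usually too fine to be
resolved, so one looks for an equation on a domain without holes that
retains their effect.

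Wang and Duan \cite{WD} studied this question for the system
\begin{equation}\label{micro}
\begin{aligned}
du_\e&=[\Delta u_\e+f]\,dt+g_1\,dW_1 &&\text{in } D_\e\times(0,T),\\
\e^2du_\e&=\Big[-\frac{\p u_\e}{\p\nu_\e}-\e bu_\e\Big]dt+\e g_2\,dW_2
 &&\text{on } \p S_\e\times(0,T),\\
u_\e&=0&&\text{on }\p D\times(0,T).
\end{aligned}
\end{equation}
Here $D_\e$ is a domain $D$ with an $\e$-periodic array of holes
$S_\e$ removed. Their main result \cite[Theorem 5.1]{WD} concerns a
given forcing $f=f(t,x)$. It says that the zero extension of $u_\e$
converges in distribution to the solution of a stochastic partial
differential equation (SPDE) on $D$, in which $W_2$ acts as a volume
force. Their argument passes through energy estimates, fractional
regularity in time, tightness, the theorems of Prohorov and Skorohod,
and two-scale compactness.

Our aim is to prove this result directly (Theorem \ref{main}). There
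are three steps.
\begin{enumerate}
\item An orbit of the microscopic semigroup is controlled, in $L^2$ of
time, by the norm of its initial value in the \emph{dual} of the
energy space.
\item In that norm, a force on the holes is close to a volume force,
and a corrected eigenfunction of the limit operator is almost an
eigenfunction of the microscopic operator. Both facts come from the
Poincar\'e inequality on one cell.
\item Hence the semigroups converge. The It\^o isometry and dominated
convergence carry this over to the solutions.
\end{enumerate}
No homogenization result is quoted, and the gradient of $u_\e$ is
never estimated. The latter point matters, because the boundary noise
can supply energy at a rate of order $\e^{-1}$ (Remark \ref{energy}).

The theorem cannot be proved exactly as printed in \cite{WD}. The sign
of the diffusion term, the formula for the effective matrix and two
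powers of the volume fraction have to be corrected. Also, convergence
in distribution of the zero extensions has to refer to the weak
topology of $L^2$, since in the norm topology it fails whenever the
limit is nonzero. Remarks \ref{constants} and \ref{topology} show that
these changes are forced. We do obtain convergence in norm, and in
mean square, on $D_\e$ and for the cell averages of the zero
extensions.

\medskip

Deterministic dynamical boundary conditions on small holes were
homogenized in \cite{Ti,An}. SPDEs in perforated domains with static
boundary conditions are treated in \cite{WCD}, and in \cite{MA} by
periodic unfolding and probabilistic compactness. The work closest to
\cite{WD} is that of Bessaih, Efendiev and Maris \cite{BEM} on the
Stokes analogue of \eqref{micro}. They already avoid tightness: they
apply two-scale compactness, with $(\omega,t)$ as a parameter, to an
energy estimate, and the convergence is weak in
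$L^2(\Omega\times(0,T)\times D)$.

The ideas that we combine are classical. Deducing convergence of
semigroups from stability and consistency goes back to Trotter and
Kurtz \cite{Tr,Ku}; see \cite{Me} for results of this type in
homogenization and \cite{KvN} for SPDEs. Correctors cut off at the
boundary, and their use as approximate eigenfunctions, are found in
\cite{BLP,OSY}. The comparison of surface and volume integrals goes
back to \cite{Va,CD}. Treating boundary noise by the smoothing of the
semigroup is also standard \cite{DZ93,CF}. Our contribution is the
observation that, in the dual norm, these devices reduce the whole
problem to one inequality on a cell.

\medskip

The setting is fixed in \S\ref{s2}. The three steps above occupy
\S\ref{s3}, \S\ref{s4} and \S\ref{s5}. In \S\ref{s6} the result is
extended to Lipschitz nonlinearities.

\section{Formulation of the problem}\label{s2}

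Let $D\subset\R^n$, $n\ge2$, be a bounded domain with smooth boundary,
and put $H=L^2(D)$. Let $Y=\prod_i[0,l_i)$, and let $S$ be a nonempty
open set with smooth boundary whose closure lies in the interior of
$Y$. The set $Y^*=Y\setminus\overline S$ is connected. (This is tacit
in \cite{WD}, where unique solvability of the cell problem is used.)
Put
\[
\vt=\frac{|Y^*|}{|Y|}\in(0,1),\qquad \lambda=\frac{|\p S|}{|Y|}.
\]
The \emph{cells} are the sets $\e(kl+Y)$, where $k\in\mathbb Z^n$ and
$kl=(k_1l_1,\dots,k_nl_n)$. Let $S_\e$ be the union of those holes
$\e(kl+S)$ whose closure lies in $D$, and let
$D_\e=D\setminus\overline{S_\e}$, with outer normal $\nu_\e$. There
are $O(\e^{-n})$ cells contained in $D$ and $O(\e^{1-n})$ cells that
meet $\p D$. In particular $\e|\p S_\e|\le C$. A tilde denotes
extension by zero from $D_\e$ to $D$.

Fix $T>0$ and $b\in\R$. On a filtered probability space, let
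$f\in L^2(\Omega\times(0,T);H)$ be predictable, and let $W_1,W_2$ be
independent $H$-valued Wiener processes with covariances $Q_1,Q_2$.
The operators $g_i(t)$ on $H$ are deterministic and measurable in $t$.
Expanding $W_i$ in an orthonormal eigenbasis $(e_{im})_m$ of $Q_i$, we
write
\[
g_i\,dW_i=\sum_m g_{im}(t)\,dB_{im},\qquad g_{im}=g_iQ_i^{1/2}e_{im},
\]
with independent real Brownian motions $B_{im}$.

An element of $L^2(D)$ has no values on the null set $\p S_\e$. So
\eqref{micro} has a meaning only after one says how a coefficient $g$,
taken from some space $K\subset H$, gives a function $\tau_\e g$ on
$\p S_\e$. This is left open in \cite{WD}. We cover both natural
readings.
\begin{enumerate}
\item[(a)] $\tau_\e g$ is the trace of $g$. Here $K=C(\overline D)$,
or $K=H^s(D)$ with $\frac12<s\le1$.
\item[(b)] On the boundary of each hole, $\tau_\e g$ is the mean of
$g$ over that hole. Here $K=H$, so no regularity is required.
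\end{enumerate}
We use only that $K$ embeds continuously in $H$, that
$C^\infty(\overline D)$ is dense in $K$, and that the linear maps
$\tau_\e$ satisfy
\begin{equation}\label{tau}
\e\int_{\p S_\e}|\tau_\e g|^2\le C|g|_K^2,\qquad
\e\int_{\p S_\e}|\tau_\e\psi-\psi|^2\to0
\end{equation}
for $g\in K$ and $\psi\in C^\infty(\overline D)$. For
$K=C(\overline D)$ the bound follows from $\e|\p S_\e|\le C$. For
$K=H^s(D)$ it is the trace inequality on $S$, rescaled and summed over
the holes. In case (b) it is Jensen's inequality. The limit holds
because $|\tau_\e\psi-\psi|\le C\e$ in every case.

The initial data $u_0\in H$ and $v_0^\e\in L^2(\p S_\e)$ are
$\mathcal F_0$-measurable. As in \cite{WD}, $v^\e_0$ is the initial
value of $\e u_\e$ on $\p S_\e$. Our assumptions are
\begin{gather}
\sum_m\int_0^T\big(|g_{1m}|_H^2+|g_{2m}|_K^2\big)\,dt<\infty,
 \label{noise}\\
\E|u_0|_H^2<\infty,\qquad \e\,\E|v_0^\e|^2_{L^2(\p S_\e)}\to0.
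 \label{init}
\end{gather}
For $K=H$, condition \eqref{noise} follows from the Hilbert--Schmidt
hypothesis \cite[(2.5)]{WD}. Condition \eqref{init} is weaker than the
bound on $\E|v_0^\e|^2_{L^2(\p S_\e)}$ used in \cite[\S3]{WD}.

Throughout, $\e$ is small. Constants $C$ may depend on $T$, $b$, the
geometry and the fixed functions named in a lemma, but never on $\e$.

\section{Basic estimates for the microscopic model}\label{s3}

We use the functional setting of \cite{WD}. Let
\[
X_\e=L^2(D_\e)\times L^2(\p S_\e),\qquad
V_\e=\{v\in H^1(D_\e): v=0\text{ on }\p D\}.
\]
Write $|\cdot|$ for the norm of $X_\e$ and $\|\cdot\|$ for that of
$H^1(D_\e)$. We identify $v\in V_\e$ with
$(v,\e v|_{\p S_\e})\in X_\e$. For each fixed $\e$ this embedding is
dense and compact. For $h\in H$ put $Jh=(h|_{D_\e},0)\in X_\e$.

Extend $v\in V_\e$ by zero outside $D$, and apply the rescaled trace
inequality of $Y^*$ in the cell of each hole. Summing gives
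\begin{equation}\label{trace}
\e\int_{\p S_\e}v^2\le C\int_{D_\e}\big(v^2+\e^2|\nabla v|^2\big).
\end{equation}
Hence there is $c>0$, independent of $\e$, such that the form
\[
a_\e(v,v')=\int_{D_\e}\nabla v\cdot\nabla v'+\e b\int_{\p S_\e}vv'
\]
satisfies
\begin{equation}\label{coercive}
\tfrac12\|v\|^2\le a_\e(v,v)+c|v|^2\le C\|v\|^2,\qquad v\in V_\e.
\end{equation}
By the spectral theorem, the self-adjoint operator $\A_\e$ of this
form has an orthonormal eigenbasis $(\zeta_k)$ in $X_\e$, with
eigenvalues $\mu_k>-c$.

As in \cite[(3.6)]{WD}, the solution $u_\e$ of \eqref{micro} is the
first component of the mild solution
\begin{multline}\label{mild}
z_\e(t)=e^{-t\A_\e}z_0^\e+\int_0^te^{-(t-s)\A_\e}Jf(s)\,ds\\
+\sum_{i,m}\int_0^te^{-(t-s)\A_\e}G^\e_{im}(s)\,dB_{im}(s),
\end{multline}
where $z_0^\e=Ju_0+(0,v_0^\e)$, $G^\e_{1m}=Jg_{1m}$ and
$G^\e_{2m}=(0,\tau_\e g_{2m})$.

We measure all data in the norm of the dual space $V_\e'\supset X_\e$,
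\[
|\xi|_*=\sup\{|\langle \xi,v\rangle|: v\in V_\e,\ \|v\|\le1\}.
\]
For $\varphi\in V_\e$ we write
$\A_\e\varphi=a_\e(\varphi,\cdot)\in V_\e'$. By \eqref{trace}, for
$\xi\in X_\e$ and $\eta\in L^2(\p S_\e)$,
\begin{equation}\label{star}
|\xi|_*\le C|\xi|,\qquad
|(0,\eta)|_*^2\le C\e\int_{\p S_\e}\eta^2 .
\end{equation}
The factor $\e$ in the second bound offsets the large area of
$\p S_\e$.

\begin{lemma}\label{smooth}{\rm(\textbf{Smoothing})}
For $\xi\in V_\e'$ and $t>0$ put
$e^{-t\A_\e}\xi=\sum_ke^{-t\mu_k}\langle\xi,\zeta_k\rangle\zeta_k$.
Then
\begin{equation}\label{sm1}
\int_0^T|e^{-t\A_\e}\xi|^2\,dt\le e^{2cT}|\xi|_*^2 .
\end{equation}
Moreover, for $\varphi\in V_\e$, $\mu\in\R$ and $0\le t\le T$,
\begin{equation}\label{sm2}
|e^{-t\A_\e}\varphi-e^{-t\mu}\varphi|
\le C_{\mu}|\A_\e\varphi-\mu\varphi|_*,
\end{equation}
where $C_\mu$ depends only on $\mu$, $c$ and $T$.
\end{lemma}

\begin{proof}
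The vectors $\zeta_k/\sqrt{\mu_k+c}$ are orthonormal for the scalar
product $a_\e+c(\cdot,\cdot)_{X_\e}$. So \eqref{coercive} and Bessel's
inequality give
\[
\sum_k\frac{\langle\xi,\zeta_k\rangle^2}{\mu_k+c}\le2|\xi|_*^2 .
\]
Since $\int_0^Te^{-2t\mu_k}dt\le e^{2cT}/(2(\mu_k+c))$, this proves
\eqref{sm1}. Comparing the coefficients of $\zeta_k$ shows that
\[
e^{-t\mu}\varphi-e^{-t\A_\e}\varphi
=\int_0^te^{-(t-s)\mu}e^{-s\A_\e}(\A_\e\varphi-\mu\varphi)\,ds .
\]
Now \eqref{sm2} follows from \eqref{sm1} and the Cauchy--Schwarz
inequality.
\end{proof}

\section{Cell averages and approximate eigenfunctions}\label{s4}

All the averaging in the proof is done by the following inequality.

\begin{lemma}\label{average}{\rm(\textbf{Averaging})}
Let $p$ be a bounded measurable $Y$-periodic function and $\kappa$ a
number with $\int_{Y^*}p+\kappa|\p S|=0$. Let
$\psi\in C^1(\overline D)$. Then, for all $v\in V_\e$,
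\[
\Big|\int_{D_\e}p(x/\e)\,\psi v+\kappa\e\int_{\p S_\e}\psi v\Big|
\le C\sqrt\e\,\|v\| .
\]
\end{lemma}

\begin{proof}
Since $\|\psi v\|\le C\|v\|$, we may take $\psi=1$. The functional
$w\mapsto\int_{Y^*}pw+\kappa\int_{\p S}w$ is bounded on $H^1(Y^*)$ and
vanishes on constants. By Poincar\'e's inequality its modulus is at
most $C|\nabla w|_{L^2(Y^*)}$. After rescaling, a cell $Z\subset D$
contributes at most $C\e^{1+n/2}|\nabla v|_{L^2(Z\cap D_\e)}$. By
Cauchy--Schwarz, these $O(\e^{-n})$ cells together contribute at most
$C\e\|v\|$.

Let $\sigma_\e$ be Lebesgue measure on $D_\e$ plus $\e$ times surface
measure on $\p S_\e$. The cells that meet $\p D$ have total
$\sigma_\e$-measure $O(\e)$, and $\int v^2d\sigma_\e\le C\|v\|^2$ by
\eqref{trace}. By Cauchy--Schwarz they contribute at most
$C\sqrt\e\,\|v\|$.
\end{proof}

\begin{coro}\label{force}
For every $g\in K$ we have $|(0,\tau_\e g)|_*\le C|g|_K$, with $C$
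independent of $g$, and
\[
|(0,\tau_\e g)-\vt^{-1}\lambda Jg|_*\to0\qquad\text{as }\e\to0 .
\]
\end{coro}

\begin{proof}
The bound follows from \eqref{star} and \eqref{tau}. By density it
then suffices to prove the limit for smooth $g$. In that case
\eqref{star} and \eqref{tau} allow us to replace $\tau_\e g$ by $g$,
and Lemma \ref{average} applies with $p=-\vt^{-1}\lambda$, $\kappa=1$
and $\psi=g$.
\end{proof}

Next we recall the cell problem. For $i=1,\dots,n$, the Lax--Milgram
theorem gives $w_i=y_i+N_i(y)$, with $N_i$ periodic, such that
\begin{equation}\label{cell}
\int_{Y^*}\nabla w_i\cdot\nabla\Psi=0
\qquad\text{for all periodic }\Psi\in H^1(Y^*).
\end{equation}
Thus $w_i$ is harmonic outside the periodic copies of $\overline S$
and has zero normal derivative on their boundaries. By elliptic
regularity it is smooth up to these boundaries, and we extend $N_i$ to
a smooth periodic function on $\R^n$. Let $q_i=(q_{ij})_j$ equal
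$\nabla w_i$ outside the holes and $0$ inside them. This field is
bounded and periodic, and by Green's formula
\begin{equation}\label{div}
\operatorname{div}q_i=0\quad\text{in the sense of distributions on }\R^n.
\end{equation}
The effective matrix is
\begin{equation}\label{Aij}
A^*_{ij}=\frac1{|Y|}\int_{Y^*}\nabla w_i\cdot\nabla w_j
=\frac1{|Y|}\int_{Y^*}q_{ij},
\end{equation}
where the second equality is \eqref{cell} with $\Psi=N_j$. It is
symmetric and positive definite. Indeed, if $A^*\alpha\cdot\alpha=0$,
then $\sum_i\alpha_iw_i$ is constant on $Y^*$, and periodicity of the
$N_i$ forces $\alpha=0$.

Let $\A$ be the operator
\[
\A\phi=-\vt^{-1}\operatorname{div}(A^*\nabla\phi)+\vt^{-1}b\lambda\phi
\]
on $H$, with Dirichlet boundary condition. It is symmetric and
elliptic with constant coefficients, and $\p D$ is smooth. So $H$ has
an orthonormal basis of eigenfunctions of $\A$, each of which lies in
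$C^\infty(\overline D)$ and vanishes on $\p D$.

\begin{lemma}\label{quasi}{\rm(\textbf{Approximate eigenfunctions})}
Let $\phi$ be an eigenfunction of $\A$ with eigenvalue $\mu$. There
are $\phi_\e\in V_\e$ such that
\[
|\phi_\e-J\phi|\le C\sqrt\e,\qquad
|\A_\e\phi_\e-\mu\phi_\e|_*\le C\sqrt\e .
\]
\end{lemma}

\begin{proof}
Put
\[
\phi_\e(x)=\phi(x)+\min\{\e,\operatorname{dist}(x,\p D)\}
\sum_iN_i(x/\e)\,\p_i\phi(x).
\]
This function is Lipschitz, vanishes on $\p D$, and differs from
$\phi$ by $O(\e)$ uniformly. Since $\e^2|\p S_\e|\le C\e$, the first
estimate follows.

On $D_\e$ the difference $\nabla\phi_\e-\sum_iq_i(x/\e)\p_i\phi$ is
uniformly bounded, and it is $O(\e)$ outside a strip of width $C\e$
along $\p D$. So its $L^2(D_\e)$ norm is $O(\sqrt\e)$. Let
$v\in C_c^\infty(D)$; the restrictions of such functions are dense in
$V_\e$. Writing $\simeq$ for equality up to an error of at most
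$C\sqrt\e\,\|v\|$, we have
\begin{align*}
\int_{D_\e}\nabla\phi_\e\cdot\nabla v
&\simeq\sum_i\int_{D_\e}\p_i\phi\;q_i(x/\e)\cdot\nabla v\\
&=-\sum_{i,j}\int_{D_\e}q_{ij}(x/\e)\,(\p_i\p_j\phi)\,v
\simeq-\vt^{-1}\int_{D_\e}\operatorname{div}(A^*\nabla\phi)\,v .
\end{align*}
The middle step is \eqref{div}, as $q_i(x/\e)$ vanishes on $S_\e$. The
last step is Lemma \ref{average} with $p=q_{ij}-\vt^{-1}A^*_{ij}$ and
$\kappa=0$, which is allowed by \eqref{Aij}. Similarly, \eqref{trace}
and Lemma \ref{average} with $p=-\vt^{-1}\lambda$ and $\kappa=1$ give
\[
\e b\int_{\p S_\e}\phi_\e v\simeq\e b\int_{\p S_\e}\phi v
\simeq\vt^{-1}b\lambda\int_{D_\e}\phi v .
\]
Adding, we get $a_\e(\phi_\e,v)\simeq\int_{D_\e}(\A\phi)v$, that is,
$|\A_\e\phi_\e-\mu J\phi|_*\le C\sqrt\e$. By the first estimate and
\eqref{star}, we may replace $J\phi$ by $\phi_\e$.
\end{proof}

\section{The homogenized macroscopic equation}\label{s5}

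We first compare the two semigroups, and then the two solutions. For
$\xi\in X_\e$ and $h\in H$ put
\[
\Er_\e(\xi,h)=\Big(\int_0^T|e^{-t\A_\e}\xi-Je^{-t\A}h|^2\,dt\Big)^{1/2}.
\]
This is a seminorm in the pair $(\xi,h)$. By \eqref{sm1},
\begin{equation}\label{dom}
\Er_\e(\xi,h)\le C\big(|\xi|_*+|h|_H\big).
\end{equation}

\begin{lemma}\label{semi}{\rm(\textbf{Convergence of semigroups})}
Let $h\in H$ and $\xi_\e\in X_\e$. If $|\xi_\e-Jh|_*\to0$, then
$\Er_\e(\xi_\e,h)\to0$.
\end{lemma}

\begin{proof}
By \eqref{dom}, for a given $h$ it suffices to treat one such family
$\xi_\e$. If $h=\phi$ is an eigenfunction, take $\xi_\e=\phi_\e$. By
\eqref{sm2} and Lemma \ref{quasi}, for $t\le T$,
\[
|e^{-t\A_\e}\phi_\e-Je^{-t\A}\phi|
\le|e^{-t\A_\e}\phi_\e-e^{-t\mu}\phi_\e|+e^{-t\mu}|\phi_\e-J\phi|
\le C\sqrt\e .
\]
Hence $\Er_\e(Jh,h)\to0$ for all $h$ in the span of the
eigenfunctions. This span is dense and $\Er_\e(Jh,h)\le C|h|_H$, so
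the same holds for every $h\in H$.
\end{proof}

Put $G_{1m}=g_{1m}$ and $G_{2m}=\vt^{-1}\lambda g_{2m}$, and define
\begin{multline}\label{limit}
u(t)=e^{-t\A}u_0+\int_0^te^{-(t-s)\A}f(s)\,ds\\
+\sum_{i,m}\int_0^te^{-(t-s)\A}G_{im}(s)\,dB_{im}(s).
\end{multline}
Then $U=\vt u$ is the mild solution of
\begin{equation}\label{effect}
\begin{gathered}
dU=\big[\vt^{-1}\operatorname{div}(A^*\nabla U)-\vt^{-1}b\lambda U
+\vt f\big]dt+\vt g_1\,dW_1+\lambda g_2\,dW_2,\\
U=0\ \text{ on }\p D,\qquad U(0)=\vt u_0 .
\end{gathered}
\end{equation}
For $h\in H$, extended by zero outside $D$, let $M_\e h\in H$ be equal
on each cell to the mean of $h$ over that cell. We can now state the
main result. Part (ii) is \cite[Theorem 5.1]{WD} in corrected form.

\begin{theorem}\label{main}{\rm(\textbf{Homogenized equation})}
Assume \eqref{noise} and \eqref{init}. Let $u_\e$ solve \eqref{micro},
and let $U$ solve \eqref{effect} with $A^*$ given by \eqref{Aij}. Then
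the following hold as $\e\to0$.
\begin{enumerate}
\item[(i)]
$\displaystyle\E\int_0^T\!\!\int_{D_\e}|u_\e-\vt^{-1}U|^2\,dx\,dt\to0$.
\item[(ii)] The law of $\tilde u_\e$ converges to that of $U$ on
$L^2(0,T;H)$ with its weak topology. More precisely,
$\E\Phi(\tilde u_\e)\to\E\Phi(U)$ for every bounded, sequentially
weakly continuous function $\Phi$ on this space.
\item[(iii)] $M_\e\tilde u_\e\to U$ in $L^2(\Omega;L^2(0,T;H))$, and
hence in law for the norm topology.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Apply $J$ to \eqref{limit} and subtract the result from
\eqref{mild}. Use the Cauchy--Schwarz inequality for the drift and the
It\^o isometry for the noise, and exchange the integrals in $s$ and
$t$. This gives
\begin{multline*}
\frac14\,\E\int_0^T|z_\e-Ju|^2dt
\le\E\,\Er_\e\big((0,v_0^\e),0\big)^2+\E\,\Er_\e(Ju_0,u_0)^2\\
+T\,\E\int_0^T\Er_\e\big(Jf(s),f(s)\big)^2ds
+\sum_{i,m}\int_0^T\Er_\e\big(G^\e_{im}(s),G_{im}(s)\big)^2ds .
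\end{multline*}
The first term tends to zero by \eqref{dom}, \eqref{star} and
\eqref{init}. In the other terms each integrand tends to zero, by
Lemma \ref{semi} and Corollary \ref{force}. By \eqref{dom} and the
same corollary, the integrands are bounded by a constant times
$|u_0|_H^2$, $|f(s)|_H^2$, $|g_{1m}(s)|_H^2$ and $|g_{2m}(s)|_K^2$
respectively. Dominated convergence in $\omega$, $s$ and $m$ proves
(i).

(ii) Let $\chi_\e$ be the indicator of $D_\e$. It has mean $\vt$ on
every cell contained in $D$, so $\chi_\e\to\vt$ weakly$^*$ in
$L^\infty(D)$. By (i), every sequence $\e\to0$ has a subsequence along
which $\tilde u_\e-\chi_\e u\to0$ in $L^2(0,T;H)$ almost surely. Along
it, $\tilde u_\e\rightharpoonup\vt u=U$ almost surely, and bounded
convergence gives $\E\Phi(\tilde u_\e)\to\E\Phi(U)$.

(iii) The operator $M_\e$ is a contraction on $H$. We have
$M_\e(\chi_\e h)\to\vt h$ uniformly for $h\in C_c(D)$, and therefore
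in $H$ for every $h\in H$. In
\[
M_\e\tilde u_\e-U=M_\e(\tilde u_\e-\chi_\e u)
+\big(M_\e(\chi_\e u)-\vt u\big),
\]
the first term tends to zero by (i), and the second by dominated
convergence.
\end{proof}

The next three remarks compare the theorem with \cite{WD}. They are
not needed for its proof.

\begin{remark}\label{constants}
The equation printed in \cite[Theorem 5.1]{WD} differs from
\eqref{effect} in four places. It has a minus sign before the
diffusion term, $w_iw_j$ in place of $\nabla w_i\cdot\nabla w_j$ in
the matrix, $b\lambda U$ in place of $\vt^{-1}b\lambda U$, and
$U(0)=u_0/\vt$. Part (ii) applies to characteristic functionals, so
the law of the solution of \eqref{effect} is the only possible limit
in either topology. For example, if $f=g_1=g_2=0$ and $\A u_0=\mu u_0$,
then the limit is $\vt e^{-t\mu}u_0$. This fixes both the initial
value and the decay rates.
\end{remark}

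\begin{remark}\label{topology}
Part (ii) is false for the norm topology unless $U=0$ almost surely.
To see this, let $R=\int_0^T|U|_H^2\,dt$. By (i) and the weak$^*$
convergence of $\chi_\e$,
\[
\int_0^T|\tilde u_\e|_H^2\,dt\to\vt\int_0^T|u|_H^2\,dt=R/\vt
\quad\text{in probability}.
\]
Convergence in law for the norm topology would give
$\E e^{-R/\vt}=\E e^{-R}$. Since $\vt<1$, this forces $R=0$.
\end{remark}

\begin{remark}\label{energy}
The energy of $u_\e$ need not stay bounded. Take zero initial data,
$f=g_1=0$, and $g_2\,dW_2=dB$ for one real Brownian motion $B$. Apply
It\^o's formula to the square of each coefficient
$(z_\e,\zeta_k)_{X_\e}$ and sum. The result is
\[
\E|z_\e(T)|^2+2\,\E\int_0^Ta_\e(z_\e,z_\e)\,dt=T|\p S_\e|
\sim\frac{T\lambda|D|}{\e}.
\]
So the energy estimate \cite[(3.9)]{WD} cannot hold with a constant
independent of $\e$. Conversely, a boundary noise whose
Hilbert--Schmidt norm in $X_\e$ stays bounded leaves no trace in the
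limit, by \eqref{star} and \eqref{sm1}. This is the reason for working
in the dual norm.
\end{remark}

\section{The homogenized equation for Lipschitz nonlinear systems}
\label{s6}

Now let $f=f(t,x,r)$ be measurable and Lipschitz in $r\in\R$,
uniformly in $(t,x)$, with $f(\cdot,\cdot,0)\in L^2(0,T;H)$. Replace
$f$ by $f(t,x,u_\e)$ in \eqref{mild} and by $f(t,x,u)$ in
\eqref{limit}. By the contraction principle, both equations have
unique square integrable solutions.

\begin{coro}{\rm(\textbf{Lipschitz nonlinearity})}
Theorem \ref{main} holds for this system, with $\vt f$ in
\eqref{effect} replaced by $\vt f(t,x,\vt^{-1}U)$.
\end{coro}

\begin{proof}
Let $y_\e$ solve the linear system \eqref{micro} with the forcing
$f(t,x,u(t,x))$ and the same noise and initial data. By Theorem
\ref{main}(i), $\delta_\e=\E\int_0^T|y_\e-u|^2_{L^2(D_\e)}dt$ tends to
zero. Put $\Theta(t)=\E\int_0^t|u_\e-u|^2_{L^2(D_\e)}ds$. The noise
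cancels in $u_\e-y_\e$, and $e^{-t\A_\e}$ has norm at most $e^{ct}$.
Hence $\E|u_\e(t)-y_\e(t)|^2_{L^2(D_\e)}\le C\Theta(t)$, and so
\[
\Theta(t)\le2\delta_\e+C\int_0^t\Theta(s)\,ds .
\]
Gronwall's lemma gives (i). Parts (ii) and (iii) follow from (i) as
before.
\end{proof}

The three non-Lipschitz cases in \cite[\S6]{WD} are separate results
and are not treated here.

\end{document}
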